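\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cmon}{\mathsf c_{\mathrm{mon}}}
\newcommand{\ceq}{\mathsf c_{\mathrm{equal}}}
\newcommand{\cadj}{\mathsf c_{\mathrm{adj}}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[The order of magnitude of the monotone catenary degree]{The order of magnitude of the monotone catenary degree of Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Krull monoids with finite class group $G$ and prime divisors in all classes, we show that the monotone catenary degree is exponential in a power of $|G|$. If $G$ is cyclic of order $n$, its logarithm lies between constant multiples of $n$ and $n\log n$. The first order of magnitude is the true one for all prime powers, and the second for infinitely many other $n$. We also construct a tame Dedekind domain with infinite adjacent catenary degree, which answers a question of Blanco, Garc\'ia-S\'anchez and Geroldinger.
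\end{abstract}

\maketitle

\section{Introduction}\label{1}

The catenary degree of an atomic monoid is the least $N$ such that one can pass between any two factorizations of an element by exchanging at most $N$ atoms at a time. If the lengths may move in one direction only, one obtains the monotone catenary degree $\cmon$. It is due to Foroutan \cite{Fo}, who proved its finiteness for finitely generated monoids. The central objects of factorization theory are Krull monoids with finite class group $G$ and prime divisors in all classes, such as rings of integers in number fields. Their distances, catenary degree, $\omega$-invariant and tame degree are all at most the square of the Davenport constant $\mathsf D(G)\le |G|$. Whether $\cmon$ is controlled in a similar way has remained unclear. Blanco, Garc\'ia-S\'anchez and Geroldinger \cite{BGG} estimated it through the monoid of relations, and asked whether tameness forces at least its adjacent part to be finite. Geroldinger and Yuan \cite{GY} gave the first explicit bounds in terms of $G$. Their upper bound is at least exponential in $|G|$, while to our knowledge no lower bound beyond a polynomial was known.

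We show that no such control exists, and we determine how large $\cmon$ is. The question of \cite{BGG} has a negative answer, even for Dedekind domains (Section \ref{3}). For a Krull monoid $H$ as above, with $|G|\ge 3$ and $G$ of rank $r$, Sections \ref{4} and \ref{5} prove
\[
\max\bigl\{C^{-r}|G|,\ C^{-1}|G|^{1/8}\bigr\}\ \le\ \log_2\cmon(H)\ \le\ C\,|G|\log \mathsf D(G)
\]
with an absolute constant $C$. Section \ref{6} shows that both sides are sharp up to constants, already for cyclic groups of order $n$: the logarithm has order $n$ for all prime powers, and order $n\log n$ for an infinite family of other $n$. For groups of large rank our bounds differ in the exponent of $|G|$, and we do not know the true exponent. Earlier work and the origin of the methods are discussed in the individual sections.

\section{Preliminaries}\label{2}

For $a,b\in\Z$ we write $[a,b]=\{x\in\Z\mid a\le x\le b\}$, and $C_n$ is a cyclic group of order $n$. Monoids are commutative and cancellative, and our notation follows \cite{GHK}. The elements of the free abelian monoid $\mathcal F(X)$ are called \emph{words} in the \emph{letters} $x\in X$. A word $W$ has length $|W|$ and contains $x$ with multiplicity $\mathsf v_x(W)$. Every map from $X$ to an abelian group is extended additively to words.

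Let $S$ be a reduced atomic monoid and $a\in S$. We denote by $\mathsf Z(a)$ the set of factorizations of $a$, by $\mathsf Z_k(a)$ the set of those of length $k$, and by $\mathsf L(a)$ the set of their lengths. The differences of consecutive elements of the sets $\mathsf L(a)$ form the set $\Delta(S)$. Two factorizations have \emph{distance}
\[
\mathsf d(z,z')=\max\{|z|,|z'|\}-|\gcd(z,z')| .
\]
An \emph{$N$-chain} is a finite sequence in $\mathsf Z(a)$ whose consecutive terms have distance at most $N$. The \emph{catenary degree} $\mathsf c(S)$ is the least $N$ for which any two factorizations of any element are joined by an $N$-chain. Furthermore, $\omega(S)$ is the least $N$ such that an atom dividing a product divides a subproduct of at most $N$ factors. The \emph{tame degree} $\mathsf t(S)$ is the least $N$ such that, whenever an atom $u$ divides $a$, every $z\in\mathsf Z(a)$ is within distance $N$ of a factorization of $a$ containing $u$. The monoid is \emph{tame} if $\mathsf t(S)<\infty$. If $S$ is not factorial, then (see \cite[Section 5]{BGG})
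\begin{equation}\label{basic}
2+\sup\Delta(S)\le \mathsf c(S)\le\omega(S)\le \mathsf t(S)\le\omega(S)^2 .
\end{equation}

\medskip\noindent{\bf Krull monoids.}
For an abelian group $G$ and a map $\beta\colon X\to G$ we put
\[
S_\beta=\{W\in\mathcal F(X)\mid \beta(W)=0\}.
\]
Up to units, every Krull monoid has this form, where $X$ is its set of prime divisors, $G$ its class group and $\beta$ the class map. For the inclusion of a subset $G_0\subset G$ we obtain the monoid $\mathcal B(G_0)$ of zero-sum sequences over $G_0$. Its set of atoms is $\mathcal A(G_0)$, and $\mathsf D(G_0)$ is the supremum of their lengths. As usual we write $\mathsf c(G_0)$ for $\mathsf c(\mathcal B(G_0))$, and likewise for other invariants. An atom of $S_\beta$ has at most $\mathsf D(\beta(X))$ letters, whence $\omega(S_\beta)\le\mathsf D(\beta(X))$.

If $G$ is countable and $G_0$ generates $G$ as a monoid, then there is a Dedekind domain with class group $G$ in which $G_0$ is the set of classes containing maximal ideals (\cite{Gr}, \cite[Theorem 3.7.8]{GHK}).

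\medskip\noindent{\bf Zero-sum sequences.}
Let $G$ be finite of order $n$. Then $\mathsf D(G)\le n$, so $|\mathcal A(G)|<\binom{2n}{n}\le 4^n$. If $n\ge3$, then $\Delta(G)\neq\emptyset$, so $\mathsf c(G)\ge3$. The \emph{cross number} $\mathsf k$ is the additive extension of $g\mapsto 1/\ord(g)$. We use the following three theorems.
\begin{itemize}
\item[(Z1)] Over every nonempty $T\subset G$ there is a nontrivial zero-sum sequence of length at most $\lceil n/|T|\rceil$ (Hamidoune \cite{Ha}).
\item[(Z2)] If $G$ is cyclic of prime power order, then $\mathsf k(A)\le1$ for all $A\in\mathcal A(G)$ (Krause \cite{Kr}).
\item[(Z3)] If $G$ is cyclic, $n\ge 8$ and $A\in\mathcal A(G)$ has length $l\ge\lfloor n/2\rfloor+2$, then $A=(x_1g)\cdot\ldots\cdot(x_lg)$ for a generator $g$ of $G$ and $x_\nu\in\N$ with $x_1+\ldots+x_l=n$ (Savchev and Chen \cite{SC}, Yuan \cite{Yu}).
\end{itemize}

\section{The adjacent and equal catenary degrees}\label{3}

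\begin{definition}\label{3.1}
Let $S$ be reduced and atomic, and let $a\in S$. A chain is \emph{monotone} if its lengths are nondecreasing or nonincreasing.
\begin{enumerate}
\item $\cmon(a)$ is the least $N$ such that any two factorizations of $a$ are joined by a monotone $N$-chain. If this is required only for factorizations of equal length, we obtain $\ceq(a)$.
\item $\cadj(a)$ is the supremum of the distances between the sets $\mathsf Z_k(a)$ and $\mathsf Z_l(a)$, where $k<l$ are consecutive in $\mathsf L(a)$.
\item $\cmon(S)$, $\ceq(S)$ and $\cadj(S)$ are the suprema over all $a\in S$.
\end{enumerate}
\end{definition}

We have $\mathsf c(S)\le\cmon(S)=\max\{\ceq(S),\cadj(S)\}$. Foroutan \cite[Example 4.5]{Fo} found a tame finitely primary monoid with $\ceq(S)=\infty$. For $\cadj$ the known results point the other way. It is finite if the atoms of the monoid of relations have bounded length \cite[Proposition 5.2]{BGG}. Moreover, in a tame monoid the distances in Definition \ref{3.1}.2 are bounded away from the two ends of $\mathsf L(a)$ \cite[Theorem 5.1]{GK}. Whether every tame monoid has $\cadj(S)<\infty$ was asked in \cite[Section 5]{BGG} and again by Philipp \cite{Ph}. Theorem \ref{3.3} gives the answer. Its proof builds on the long cycles familiar from three-way contingency tables \cite{DS}. We first recall a standard transfer principle (compare \cite[Section 3]{GGSS}).

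\begin{lemma}\label{3.2}
Let $\beta\colon X\to G$ and $G_0=\beta(X)$. Each of $\cadj,\ceq,\cmon$ is at least as large for $S_\beta$ as for $\mathcal B(G_0)$, and $\cmon(S_\beta)\le\max\{\cmon(G_0),2\}$.
\end{lemma}

\begin{proof}
Replacing letters by their images maps $S_\beta$ onto $\mathcal B(G_0)$, and it maps the factorizations of a word onto those of its image. It preserves lengths and does not increase distances. This gives the first claim. Given a lift of a factorization $z$ and a second factorization $z'$, we lift $z'$ by changing only the atoms outside $\gcd(z,z')$. Hence $N$-chains can be lifted. Two lifts of the same factorization are joined by successive exchanges of two letters with the same image, and each exchange alters at most two atoms.
\end{proof}

Thus $\cmon(H)=\cmon(G)$ for every Krull monoid $H$ with class group $G$, $|G|\ge3$, and prime divisors in all classes. All our lower bounds rest on the following consequence of the lemma.
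\begin{equation}\label{rigid}
\parbox{0.85\textwidth}{If $\beta\colon X\to G$, $W\in S_\beta$, $m\ge3$, and $\mathsf Z_m(W)$ consists of exactly two factorizations, with no atom in common, then $\cmon(G)\ge m$.}
\end{equation}

\begin{theorem}\label{3.3}
There is a Dedekind domain whose monoid $H$ of nonzero elements satisfies
\[
\omega(H)\le7,\qquad \mathsf t(H)\le49\qquad\text{and}\qquad \cadj(H)=\ceq(H)=\infty .
\]
\end{theorem}

\begin{proof}
For $M\ge2$ let $\Gamma_M$ be the directed graph with vertices $v_0,\ldots,v_3$ and $x_i,y_i$ for $i\in\Z/M\Z$, and with arcs
\[
v_0\rightleftarrows v_1\rightleftarrows v_2\rightleftarrows v_3,\quad
v_0\to x_i,\quad v_3\to x_i,\quad x_i\to y_i,\quad x_i\to y_{i+1},\quad y_i\to v_0,\quad y_i\to v_3 .
\]
Let $\Gamma_M'$ arise from $\Gamma_M$ by replacing $x_0$ and its four arcs by two vertices $x',x''$ and the arcs
\[
v_0\to x'\to y_0,\qquad v_3\to x''\to y_1,\qquad x'\rightleftarrows x'' .
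\]
Let $V$ be the vertex set of the disjoint union of all these graphs. Let $G_0\subset\Z^{(V)}$ consist of the differences $v-u$ over all arcs $u\to v$, and let $G=\langle G_0\rangle$. Zero-sum sequences over $G_0$ are multisets of arcs with equal in- and out-degree at each vertex, and the atoms are the directed cycles. Every arc lies on a cycle, so $G_0$ generates $G$ as a monoid.

We call $v_0,v_3$ the \emph{poles} and the six arcs between the $v_k$ the \emph{axis}. A \emph{passage} is a directed path from a pole to a pole, possibly the same one, whose inner vertices are $x$- and $y$-vertices. It contains exactly one \emph{middle arc}, that is, an arc from an $x$-vertex to a $y$-vertex. It has three arcs, or four if it visits both $x'$ and $x''$. There are three kinds of cycles: cycles of length two, cycles made of one or two passages, and \emph{axial} cycles, made of a passage between different poles and three arcs of the axis. Hence $\mathsf D(G_0)\le7$. Choose a Dedekind domain realizing $(G,G_0)$. Then $\omega(H)\le7$, and $\mathsf t(H)\le49$ by \eqref{basic}. By Lemma \ref{3.2} it remains to prove $\cadj(G_0)=\ceq(G_0)=\infty$.

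In $\Gamma_M$ or $\Gamma_M'$, let $B$ contain each arc of the axis $M$ times and each other arc once. A factorization $z$ of $B$ contains $2M$ passages. If it has $k$ axial cycles, then it has $(6M-3k)/2$ cycles of length two on the axis, so $k$ is even. The other $2M-k$ passages lie in at least $(2M-k)/2$ cycles. Therefore $|z|\ge 4M-k$.

Suppose that $|z|\le2M+1$. Then $k=2M$, so every passage joins different poles. Colour each middle arc by the pole at which its passage starts. Two middle arcs get different colours if they leave the same $x_i$, if they leave $x'$ and $x''$, or if they enter the same $y_i$. After identifying $x'$ with $x''$, the middle arcs form an undirected cycle of length $2M$. So exactly two colourings are possible. Each belongs to exactly one factorization with $k=2M$, and these two factorizations have no common atom.

In $\Gamma_M$ both have length $2M$, whence $\ceq(B)\ge2M$. In $\Gamma_M'$ one of them uses the arcs $x'\rightleftarrows x''$ inside passages and has length $2M$. In the other these arcs form a cycle of their own, and the length is $2M+1$. Hence $\cadj(B)\ge2M+1$.
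\end{proof}

\section{Lower bounds for the monotone catenary degree}\label{4}

\begin{definition}\label{4.1}
Let $M\in\N$. For $i\in[0,M]$ put
\[
J_i^+=\{i+1,i+2\}\cap[1,M],\qquad J_i^-=\{i\}\cap[1,M],\qquad J_i=J_i^+\cup J_i^-,
\]
so that $1\le|J_i|\le3$.
\begin{enumerate}
\item The alphabet $X_M$ consists of letters $s_i,t_i,p_i,q_i$ for $i\in[0,M]$ and $a_j,b_j,c_j,d_j$ for $j\in[1,M]$. The letters $s_i,t_i$ are \emph{marked}. A word is \emph{pointed} if it contains exactly one marked letter, counted with multiplicity.
\item The \emph{basic words} are
\[
\begin{aligned}
U_i&=s_ip_i\prod_{j\in J_i^+}a_j\prod_{j\in J_i^-}c_j, &\qquad V_i&=s_iq_i\prod_{j\in J_i^+}c_j\prod_{j\in J_i^-}a_j,\\
U_i'&=t_iq_i\prod_{j\in J_i^+}b_j\prod_{j\in J_i^-}d_j, & V_i'&=t_ip_i\prod_{j\in J_i^+}d_j\prod_{j\in J_i^-}b_j .
\end{aligned}
\]
We put $W_M=\prod_{i=0}^M(U_iU_i')^{F_{i+1}}$, where $F_0=0,F_1=1,\ldots$ are the Fibonacci numbers.
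\item Let $\Lambda$ be the free abelian group with basis $\mathbf e_j,\mathbf e_j',\mathbf f_j,\mathbf f_j'$ for $j\in[1,M]$ and $\mathbf h_i$ for $i\in[0,M]$. Define $\varphi\colon X_M\to\Lambda$ by
\[
a_j\mapsto\mathbf e_j+\mathbf f_j,\quad b_j\mapsto\mathbf e_j'+\mathbf f_j',\quad c_j\mapsto\mathbf e_j+\mathbf f_j',\quad d_j\mapsto\mathbf e_j'+\mathbf f_j,
\]
\[
\begin{aligned}
p_i&\mapsto\mathbf h_i+\sum_{j\in J_i^+}\mathbf f_j'+\sum_{j\in J_i^-}\mathbf f_j, &\quad s_i&\mapsto-\mathbf h_i-\sum_{j\in J_i}(\mathbf e_j+\mathbf f_j+\mathbf f_j'),\\
q_i&\mapsto\mathbf h_i+\sum_{j\in J_i^+}\mathbf f_j+\sum_{j\in J_i^-}\mathbf f_j', & t_i&\mapsto-\mathbf h_i-\sum_{j\in J_i}(\mathbf e_j'+\mathbf f_j+\mathbf f_j').
\end{aligned}
\]
\end{enumerate}
\end{definition}

These words encode the Fibonacci recursion as a relation of exponential length. The encoding is in the spirit of Lawrence liftings \cite{St} and of the universality theorem of De Loera and Onn \cite{DO}. The difficulty is to place it in a small group, where many unwanted atoms appear. We arrange that these atoms cannot occur in a factorization of extremal length. Proposition \ref{4.3} does so for the maximal length, using convexity as in Behrend's construction \cite{Be}. Proposition \ref{4.5} does so for the minimal length, which also works for groups of small exponent.

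\begin{lemma}\label{4.2}
Let $Y$ be a pointed word whose marked letter has index $i$.
\begin{enumerate}
\item $\varphi(Y)=0$ if and only if $Y$ is basic.
\item If $|Y|\le|J_i|+2$ and $Y$ is not basic, then some coordinate of $\varphi(Y)$ is $\pm1$.
\item $W_M$ is a product of basic words in exactly two ways. These have no common factor, and each has $m=2(F_{M+3}-1)\ge2^{(M+3)/2}$ factors.
\end{enumerate}
\end{lemma}

\begin{proof}
In 1.\ and 2.\ we assume that the marked letter is $s_i$, the case of $t_i$ being analogous.

1. Basic words have image zero by inspection. Let $\varphi(Y)=0$, and note that unmarked letters have nonnegative coordinates. The $\mathbf h$-coordinates show that $Y$ contains exactly one letter of type $p$ or $q$, and that it has index $i$. The $\mathbf e$- and $\mathbf e'$-coordinates show that the remaining unmarked letters are one of $a_j,c_j$ for each $j\in J_i$. The $\mathbf f_j$-coordinate decides which one, and $Y\in\{U_i,V_i\}$.

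2. Suppose no coordinate is $\pm1$. Then $Y$ contains one of $p_i,q_i$, and one of $a_j,c_j$ for each $j\in J_i$. By the bound on $|Y|$ it contains no further unmarked letter. Now all coordinates lie in $[-1,1]$, so $\varphi(Y)=0$ and $Y$ is basic.

3. Every letter of index $i$ occurs $F_{i+1}$ times in $W_M$, and also in $\prod_i(V_iV_i')^{F_{i+1}}$. This gives two representations. In any representation let $u_i$ be the exponent of $U_i$. Counting $s_i,p_i,t_i$ shows that $U_i'$ has exponent $u_i$ and that $V_i,V_i'$ have exponent $F_{i+1}-u_i$. Counting $a_j$ gives $u_j=u_{j-1}+u_{j-2}$, where $u_{-1}=0$. Hence $u_i=F_{i+1}u_0$ with $u_0\in\{0,1\}$. The number of factors is $2(F_1+\ldots+F_{M+1})=m$, and the estimate follows by induction.
\end{proof}

For the rest of this section, let $G=\langle g_1\rangle\oplus\ldots\oplus\langle g_r\rangle$ with $|G|\ge3$, $\ord(g_l)=n_l$ and $1<n_1\mid\ldots\mid n_r$.

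\begin{proposition}\label{4.3}
Put $N_l=\max\{1,\lfloor n_l/101^{21}\rfloor\}$ and $N=N_1\cdots N_r$. Then $\cmon(G)\ge2^N$.
\end{proposition}

\begin{proof}
We may assume $N\ge2$, so that $101^{21}N_r\le n_r$. List the points of the box $\prod_l[0,N_l-1]\subset\Z^r$ as $P_0,\ldots,P_{N-1}$ so that consecutive points have Euclidean distance one. Put $M=2N-3$.

A basis vector of $\Lambda$ with index $j$ is given the \emph{position} $P_{\lfloor j/2\rfloor}$. Its \emph{type} consists of its name and the residue of $j$ modulo $4$, so there are $20$ types. Define homomorphisms $\tau,\mu_0,\mu_1,\mu_2$ on $\Lambda$ by sending a basis vector with position $P$ to
\[
\text{the unit vector of its type in }\Z^{20},\qquad 1,\qquad P,\qquad \|P\|_2^2,
\]
respectively. We apply them to words through $\varphi$. Note that $\mu_0$ is the sum of the coordinates $\tau_0,\ldots,\tau_{19}$ of $\tau$. Define $\beta\colon X_M\to G$ by
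\[
\beta=\sum_{l<r}\mu_{1,l}\,g_l+\Bigl(\sum_{k=0}^{19}101^k\tau_k+101^{20}\mu_{1,r}\Bigr)g_r .
\]
Basic words lie in $S_\beta$. Every letter has $\|\varphi(x)\|_1\le10$. So a word $Y$ with $|Y|\le10$ satisfies $|\tau_k(Y)|\le100$ and $|\mu_{1,l}(Y)|\le100(N_l-1)$. The coefficient of each $g_l$ then has absolute value less than $n_l$, and reading the last one in base $101$ gives
\begin{equation}\label{faithful}
|Y|\le10\ \text{ and }\ \beta(Y)=0\quad\Longrightarrow\quad \tau(Y)=0\ \text{ and }\ \mu_1(Y)=0 .
\end{equation}

Let $w(Y)$ be $\mu_0(Y)/20$ plus the number of marked letters of $Y$. Marked letters have $\mu_0\ge-10$ and the others have $\mu_0\ge2$, so every letter has weight $w\ge1/10$.

\smallskip
\noindent{\bf A.} \emph{Every atom $A$ of $S_\beta$ has $w(A)\ge1$. If $w(A)=1$, then $\mu_2(A)\ge0$, with equality only if $A$ is basic.}
\smallskip

Let $w(A)\le1$. Then $|A|\le10$, so $\tau(A)$, $\mu_0(A)$ and $\mu_1(A)$ vanish by \eqref{faithful}. Since $\mu_0(A)=0$, some letter of $A$ is marked. Hence $A$ is pointed and $w(A)=1$. Let its marked letter have index $i$, put $k=\lfloor i/2\rfloor$, and consider
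\[
Q(x)=\langle x-P_k,\,x-P_{k+1}\rangle .
\]
This function is nonnegative on $\Z^r$ and vanishes there only at $P_k$ and $P_{k+1}$. As $\mu_0(A)$ and $\mu_1(A)$ vanish, $\mu_2(A)$ is the sum of the coordinates of $\varphi(A)$, each multiplied by the value of $Q$ at its position. Negative coordinates come from the marked letter. They have indices in $[2k,2k+3]$, where $Q$ vanishes. So $\mu_2(A)\ge0$, and equality forces $\varphi(A)$ to be supported on these four indices. There the types are distinct, so $\tau(A)=0$ yields $\varphi(A)=0$. Lemma \ref{4.2}.1 completes the proof of {\bf A}.

Basic words have weight $1$, so they are atoms. With $m$ as in Lemma \ref{4.2}.3, we have $w(W_M)=m$ and $\mu_2(W_M)=0$. By {\bf A}, all atoms in a factorization of $W_M$ of length $m$ have $w=1$, hence $\mu_2=0$, hence are basic. Now Lemma \ref{4.2}.3 and \eqref{rigid} give $\cmon(G)\ge m\ge2^N$.
\end{proof}

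The next lemma allows us to disregard all atoms that are not pointed. It applies to any alphabet in which some letters are marked, and it will be used again in Section \ref{6}.

\begin{lemma}\label{4.4}
Let $G'$ be a finite abelian group, $\beta\colon X\to G'$ a map, and $W\in S_\beta$ a word with $m\ge3$ marked letters. Suppose that $W$ has exactly two factorizations into pointed atoms, and that these have no atom in common. Then
\[
\cmon(C_{m_1}\oplus C_{m_2}\oplus C_{m_3}\oplus G')\ge m\qquad\text{for all }m_1,m_2,m_3\ge2 .
\]
\end{lemma}

\begin{proof}
Let $h_k$ generate $C_{m_k}$. Adjoin unmarked letters $y_1,y_2,y_3$ with images $h_1,h_2,h_3$, and add $h_1+h_2+h_3$ to the image of each marked letter. Call the new map $\beta^*$, and put $R=\prod_ky_k^{m_k-1}$.

An atom of $S_{\beta^*}$ with $j\ge1$ marked letters contains $y_k$ exactly $m_k\lceil j/m_k\rceil-j$ times. An atom which contains $y_k$ but no marked letter equals $y_k^{m_k}$. It follows that the pointed atoms of $S_{\beta^*}$ are the words $AR$, where $A$ is a pointed atom of $S_\beta$.

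Let $z\in\mathsf Z(WR^m)$, and let $j_1,j_2,\ldots$ be the numbers of marked letters in those atoms of $z$ which have any. Then $\sum_\nu j_\nu=m$. Counting $y_k$, we see that $z$ contains the atom $y_k^{m_k}$ exactly $\sum_\nu(j_\nu-\lceil j_\nu/m_k\rceil)$ times. Hence
\[
|z|\ge\sum_\nu\bigl(1+3\lfloor j_\nu/2\rfloor\bigr).
\]
Since $1+3\lfloor j/2\rfloor>j$ for $j\ge2$, we have $|z|=m$ if and only if all atoms of $z$ are pointed. Apply \eqref{rigid}.
\end{proof}

\begin{proposition}\label{4.5}
If $r\ge3$, then $\log_2\cmon(G)\ge\frac1{16}(n_4\cdots n_r)^{1/5}$.
\end{proposition}

\begin{proof}
Let $G'=\langle g_4,\ldots,g_r\rangle$. We may assume $|G'|>16^5$. Choose $M\in\N$ maximal with $(8M+8)^5<|G'|$. There are at most $(8M+8)^5$ words of length at most five over $X_M$. A uniformly random homomorphism $\theta\colon\Lambda\to G'$ annihilates a given vector having a coordinate $\pm1$ with probability $1/|G'|$. So we can choose $\theta$ such that $\beta=\theta\circ\varphi$ vanishes on none of the nonbasic words of Lemma \ref{4.2}.2.

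Thus a pointed word in $S_\beta$ whose marked letter has index $i$ has length at least $|J_i|+2$, with equality if and only if it is basic. In particular, basic words are atoms. Comparing total lengths shows that a factorization of $W_M$ into pointed atoms uses basic words only. Lemmas \ref{4.2}.3 and \ref{4.4} give $\log_2\cmon(G)\ge(M+3)/2\ge|G'|^{1/5}/16$.
\end{proof}

\begin{theorem}\label{4.6}
With $C=2\cdot101^{21}$ we have
\[
\log_2\cmon(G)\ge\max\bigl\{C^{-r}|G|,\ C^{-1}|G|^{1/8}\bigr\}.
\]
\end{theorem}

\begin{proof}
In Proposition \ref{4.3} we have $N_l\ge n_l/C$. This gives the first bound, and also the second one if $n_r\ge|G|^{1/8}$. Otherwise $r\ge9$ and $n_4\cdots n_r\ge|G|^{5/8}$, and Proposition \ref{4.5} applies.
\end{proof}

\section{Upper bounds for the monotone catenary degree}\label{5}

\begin{definition}\label{5.1}
Two factorizations $z,z'$ of the same element are \emph{linked} if there are factorizations $z=z_0,\ldots,z_k=z'$ of this element with $|z_0|\le\ldots\le|z_k|$ and $\gcd(z_{i-1},z_i)\ne1$ for all $i\in[1,k]$.
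\end{definition}

This is the monotone version of the $\mathcal R$-relation (see \cite[Section 4]{BGG} and \cite{Ph}). We combine it with a proximity argument from integer programming, due in essence to Cook, Gerards, Schrijver and Tardos \cite{CGST}. This yields a general bound, close in nature to those of \cite[Proposition 4.4]{BGG} and \cite{GY}. The two lemmas are also the starting point for the finer bound of Section \ref{6}.

\begin{lemma}\label{5.2}
Suppose that any two factorizations $z,z'$ of an element of $S$ with $\gcd(z,z')=1$, $|z|\le|z'|$ and $|z'|>N$ are linked. Then $\cmon(S)\le N$.
\end{lemma}

\begin{proof}
We show by induction on $\mathsf d(z,z')$ that $|z|\le|z'|$ implies the existence of an $N$-chain from $z$ to $z'$ with nondecreasing lengths. After cancelling $\gcd(z,z')$ we have $\mathsf d(z,z')=|z'|$. If this exceeds $N$, choose a linking sequence. Its consecutive terms have distance less than $|z'|$, so the induction hypothesis applies to them.
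\end{proof}

\begin{lemma}\label{5.3}
Let $P$ be an integer matrix with $k$ rows and $t$ columns, all of whose minors have absolute value at most $\Theta\ge1$. If $v\in\Z^t$ and
\[
\|v\|_1>(k+1)\,\Theta\,(t+\|Pv\|_1),
\]
then there is a nonzero $u\in\Z^t$ such that $Pu=0$, $\|u\|_1\le(k+1)\Theta$, and each $u_i$ lies between $0$ and $v_i$.
\end{lemma}

\begin{proof}
Changing signs of columns, we may assume $v\ge0$. Write $v=x+\sum_{i\le t}\lambda_iu^{(i)}$ with $\lambda_i\ge0$, where $x$ is a convex combination of vertices of $\{y\ge0\mid Py=Pv\}$ and the $u^{(i)}$ span extreme rays of $\{y\ge0\mid Py=0\}$. By Cramer's rule, $\|x\|_1\le k\Theta\|Pv\|_1$, and the $u^{(i)}$ can be chosen integral with $\|u^{(i)}\|_1\le(k+1)\Theta$. Hence some $\lambda_i\ge1$, and we take $u=u^{(i)}$.
\end{proof}

\begin{proposition}\label{5.4}
Every finite abelian group $G$ of order $n$ satisfies
\[
\cmon(G)\le(n+2)\,4^n\,(\mathsf D(G)+1)^{n+1}.
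\]
\end{proposition}

\begin{proof}
Let $z,z'$ be as in Lemma \ref{5.2}, with $N$ the asserted bound. We view sequences and factorizations as vectors of multiplicities. Let $P$ have the columns $(A,1)\in\Z^G\times\Z$ for $A\in\mathcal A(G)$, and the column $(0,-1)$. Its minors are bounded by $\Theta=(\mathsf D(G)+1)^{n+1}$. Apply Lemma \ref{5.3} to $v=(z'-z,|z'|-|z|)$, which satisfies $Pv=0$. We obtain nontrivial divisors $x\mid z$ and $x'\mid z'$ which are factorizations of the same sequence, with $0\le|x'|-|x|\le|z'|-|z|$ and $|x'|<|z'|$. Then $x\ne z$, and $z,\ zx^{-1}x',\ z'$ is a linking sequence.
\end{proof}

Together with Theorem \ref{4.6} and Lemma \ref{3.2}, this proves the estimate stated in the Introduction. In particular, we obtain the following.

\begin{corollary}\label{5.5}
For Krull monoids $H$ with finite class group $G$ and prime divisors in all classes, $\log\log\cmon(H)$ has the order of magnitude of $\log|G|$ as $|G|\to\infty$. If the rank of $G$ is bounded, then $\log\cmon(H)=|G|^{1+o(1)}$.
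\end{corollary}

\section{Cyclic class groups}\label{6}

For cyclic groups of order $n$, the previous sections place $\log\cmon(C_n)$ between constant multiples of $n$ and $n\log n$. We show that neither bound can be improved. The two cases differ in the factorizations of nearly minimal length. For prime powers these are governed by (Z2), whereas for suitable other $n$ they carry very long relations.

\begin{theorem}\label{6.1}
There are constants $c,C>0$ such that $cn\le\log\cmon(C_n)\le Cn$ for all prime powers $n\ge3$.
\end{theorem}

\begin{proof}
The lower bound is part of Theorem \ref{4.6}. Put $G=C_n$, $\alpha=|\mathcal A(G)|\le4^n$ and $h=2n^2$. Let $z,z'\in\mathsf Z(B)$ with $\gcd(z,z')=1$ and $|z|\le|z'|$. We show that $z$ and $z'$ are linked if $|z'|$ satisfies three lower bounds, each of size $2^{O(n)}$. Lemma \ref{5.2} then gives the assertion.

Write $z=y^hz_0$, where every atom occurs fewer than $h$ times in $z_0$. Accordingly $B=B_1^hB_0$ with $y\in\mathsf Z(B_1)$, and we have $|z_0|\le h\alpha$ and $|B_0|\le nh\alpha$. Assume $|z'|\ge\alpha(h+nh\alpha)$. Then some atom $A'$ occurs at least $h+|B_0|$ times in $z'$, and hence $A'\mid B_1$. So $A'$ divides the product of at most $n$ atoms of $y$, and this product has at most $n^2$ terms. Refactoring it gives $y^*\in\mathsf Z(B_1)$ containing $A'$, with
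\[
\delta=|y^*|-|y|\in[-n,n^2].
\]

If $0\le\delta\le|z'|-|z|$, then $z,\ y^*y^{h-1}z_0,\ z'$ is a linking sequence. Next suppose that there is $\tilde y\in\mathsf Z(B_1)$ such that $\varepsilon=|\tilde y|-|y|$ satisfies $\varepsilon\delta<0$. By \eqref{basic} we may take $|\varepsilon|\le n$. Then
\[
(y^*)^{|\varepsilon|}\,\tilde y^{\,|\delta|}\,y^{h-|\varepsilon|-|\delta|}\,z_0
\]
has length $|z|$ and shares an atom with each of $z$ and $z'$, so these are linked. Two cases remain.

\smallskip
\noindent CASE 1: $\delta<0$ and $|y|=\max\mathsf L(B_1)$.

Consider the linear program of maximizing $\sum_Ax_A$ subject to $x_A\ge0$ and $\sum_Ax_AA=B_1$ in $\R^G$. It has an optimal solution with at most $n$ nonzero entries. Rounding these down shows that the optimum is at most $|y|+n$. By duality there is $w\colon G\to\R$ with $w(A)\ge1$ for all atoms $A$ and $w(B_1)\le|y|+n$. The atoms $g^{\ord(g)}$ force $w>0$, and we may replace $w$ by $\min\{w,1\}$. Then
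\[
w(B)\le|z|+E,\qquad\text{where } E=2nh\alpha .
\]
Hence $|z'|-|z|\le E$, and each of $z,z'$ contains at most $E$ atoms of weight greater than $2$.

Number the elements of $G$ so that $w(g_1)\le\ldots\le w(g_n)$. By (Z1) there is a nontrivial zero-sum sequence over $\{g_1,\ldots,g_j\}$ of length at most $2n/j$. Its weight is at least $1$, so $w(g_j)\ge j/(2n)$. Therefore
\[
\prod_{g\in G}w(g)^{-1}\le\frac{(2n)^n}{n!}\le(2e)^n .
\]
Let $P$ have the columns $(A,1)$, where $A$ runs over the atoms with $w(A)\le2$. If the row of each $g$ is multiplied by $w(g)$, all columns have $\ell_1$-norm at most $3$. So the minors of $P$ are bounded by $\Theta=3^{n+1}(2e)^n$.

Let $v$ be the restriction of $z'-z$ to these atoms. Then $\|v\|_1\ge|z'|-E$ and $\|Pv\|_1\le(2n+3)E$. Assume $|z'|>E+(n+2)\Theta(\alpha+(2n+3)E)$. Lemma \ref{5.3} gives nontrivial divisors $x\mid z$ and $x'\mid z'$ which are factorizations of the same sequence, with $|x|=|x'|\le(n+2)\Theta<|z|$. Thus $z,\ zx^{-1}x',\ z'$ is a linking sequence.

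\smallskip
\noindent CASE 2: $\delta>|z'|-|z|$ and $|y|=\min\mathsf L(B_1)$.

Removing atoms $g^{\ord(g)}$ from $B_1$ as long as possible leaves fewer than $n^2$ terms. So $|y|\le\mathsf k(B_1)+n^2$, and
\[
|z|\le|z'|\le\mathsf k(B)+E',\qquad\text{where } E'=(h+1)n^2+h\alpha .
\]
By (Z2), every atom has cross number $1$ or at most $1-1/n$. Hence each of $z,z'$ contains at most $nE'$ atoms of the second kind. Assume $|z'|>n^3(E'+\alpha)$, and choose $g\in G$ with $\mathsf v_g(B)\ge|z'|/n>n^2(E'+\alpha)$. Then each of $z,z'$ contains, more than $n$ times, an atom $A$ with $g\mid A$ and $\mathsf k(A)=1$. For such an atom, $A^n$ is also a product of exactly $n$ atoms of the form $f^{\ord(f)}$ with $f\in G$, and $g^{\ord(g)}$ is among them. Making this replacement once in $z$ and once in $z'$ gives factorizations $z_1$ and $z_2$, and $z,z_1,z_2,z'$ is a linking sequence.
\end{proof}

\begin{theorem}\label{6.2}
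There are an integer $u\ge2$ and constants $c,C>0$ such that
\[
c\,n\log n\le\log\cmon(C_n)\le C\,n\log n\qquad\text{for all } n=105\,u^k \text{ with } k\ge2 .
\]
\end{theorem}

\begin{proof}
The upper bound follows from Proposition \ref{5.4}. We take $u=25^t-21^t$, where $t\ge3$ is a large odd integer fixed below. Then $4\mid u$, and $u$ is divisible by none of the primes in $\Pi=\{3,5,7,11,13\}$. Put $\ell=u^k$, $L=u^{k-1}$ and $\rho=25/21$. Since $C_n\cong C_3\oplus C_5\oplus C_7\oplus C_\ell$, we shall apply Lemma \ref{4.4} with $G'=\Z/\ell\Z$.

\smallskip
\noindent{\bf 1.} \emph{The alphabet.} The \emph{degree} of an element of the subgroup $\langle\Pi\rangle\subset\Q^\times$ is the sum of its exponents. Let $T$ be the list
\[
1,\ \tfrac13,\ \tfrac53,\ \tfrac15\rho,\ \ \rho,\ \tfrac13\rho,\ \tfrac53\rho,\ \tfrac15\rho^2,\ \ \rho^2,\ \ldots,\ \tfrac15\rho^L,\ \ \rho^L,
\]
and put $X=T\cup\frac{11}{13}T\cup\{\frac1{13},\frac1{13}\rho^L\}$. We write $[x]$ for $x\in X$ regarded as a letter, and let $\beta([x])\in\Z/\ell\Z$ be the residue of $x$. Letters $s$ of degree $0$ are marked, and all other letters $g$ have degree $-1$. Join $s$ and $g$ by an edge if $s/g\in\Pi$.

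This graph is a single cycle. Indeed, consecutive members of $T$ are joined, and no other members of $T$ are, because on its marked members the exponent of $3$ minus the exponent of $7$ is $0$ or $-1$. The same holds in $\frac{11}{13}T$. The exponents of $11$ and $13$ show that the only further edges join $\frac1{13}$ to $1$ and $\frac{11}{13}$, and join $\frac1{13}\rho^L$ to $\rho^L$ and $\frac{11}{13}\rho^L$. Every edge gives a pointed atom
\[
A_{s,g}=[s]\,[g]^{\ell-s/g}\in S_\beta .
\]

\smallskip
\noindent{\bf 2.} \emph{Weights.} Let $\psi\colon\langle\Pi\rangle\to\Q_{>0}$ be the multiplicative homomorphism with $\psi(j)=\ell-j$ for $j\in\Pi$. Then
\begin{equation}\label{psi}
\psi(\rho)=\frac{(\ell-5)^2}{(\ell-5)^2-4}=1+O(\ell^{-2}).
\end{equation}
Every element of $X$ is $\rho^i$, for some $i\in[0,L]$, times one of nine fixed rationals. As $L\le\ell$, we get $\psi(s)=1+O(1/\ell)$ and $\ell\,\psi(g)=1+O(1/\ell)$ with absolute constants. So there is an absolute constant $K\in\N$ such that, for all large $\ell$,
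\begin{equation}\label{short}
(\ell-K)\,\psi(g)<\psi(s)\qquad\text{for all marked } s \text{ and unmarked } g .
\end{equation}

\smallskip
\noindent{\bf 3.} \emph{If $t$ is large, $x,y\in X$, $j\in[1,K]$ and $x\equiv jy \pmod\ell$, then $x=jy$.}

We have $x/(jy)=\rho^ia/b$ with $|i|\le L$, where $a,b\in\N$ are coprime to $u$ and at most a constant $K'$ depending only on $K$. Fix $t$ so large that $u>5^tK'$, $u>4K$, and \eqref{short} holds for all $k\geq 2$. Write $i=tv+i_0$ with $|i_0|\le t/2$. Since $\rho^t\equiv1\pmod u$, we get $\rho^{i_0}a/b\equiv1\pmod u$. The numerator and denominator of this fraction are positive and less than $u$, so it equals $1$. Hence $\rho^{tv}\equiv1\pmod{u^k}$. Now $\rho^t=1+u/21^t$ and $4\mid u$, so lifting the exponent at each prime divisor of $u$ gives $u^{k-1}\mid v$. Since $|v|<L$, it follows that $v=0$.

\smallskip
\noindent{\bf 4.} \emph{Every pointed atom $[s]Y$ satisfies $\sum_g\mathsf v_{[g]}(Y)\psi(g)\le\psi(s)$, with equality if and only if it is some $A_{s,g}$.}

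For $A_{s,g}$ equality holds, because $(\ell-s/g)\psi(g)=\psi(s)$. If $|Y|\le\ell-K$, then \eqref{short} gives strict inequality. Let $|Y|>\ell-K$. By (Z3), the letters of $[s]Y$ have images $x_\nu f$ for some generator $f$, with $x_\nu\in\N$ and $\sum x_\nu=\ell$. Thus $\sum(x_\nu-1)<K$. So all $x_\nu\le K$, and some letter $[g]$ of $Y$ has image $f$. By {\bf 3}, all letters of $[s]Y$ are integer multiples of $g$ in $\Q$. Comparing degrees shows that $Y$ is a power of $[g]$ and that $s/g\in\Pi$. Hence $[s]Y=A_{s,g}$.

\smallskip
\noindent{\bf 5.} \emph{The relation.} Choose positive integers $\xi_s$, with greatest common divisor $1$, such that $\xi_s\psi(s)$ is independent of the marked letter $s$. Let $\mathcal M,\mathcal M'$ be the two perfect matchings of the cycle. The word $A_{s,g}^{\xi_s}$ contains $[g]$ exactly $\xi_s\psi(s)/\psi(g)$ times, which does not depend on $s$. Therefore
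\[
W=\prod_{(s,g)\in\mathcal M}A_{s,g}^{\xi_s}=\prod_{(s,g)\in\mathcal M'}A_{s,g}^{\xi_s}.
\]
Summing the inequality in {\bf 4} shows that every factorization of $W$ into pointed atoms uses only atoms $A_{s,g}$. Let $\eta_s$ be the multiplicity in it of the atom belonging to the $\mathcal M$-edge at $s$. The atom of the $\mathcal M'$-edge at $s$ then has multiplicity $\xi_s-\eta_s$. Counting a letter $[g]$ with neighbours $s,s'$ gives $\eta_s\psi(s)=\eta_{s'}\psi(s')$. So $\eta=\lambda\xi$ with $0\le\lambda\le1$, and $\lambda\in\{0,1\}$ by the choice of $\xi$. Thus $W$ has exactly two factorizations into pointed atoms, and they have no atom in common.

Finally, $\xi_1/\xi_{\rho^L}=\psi(\rho)^L$. The fraction in \eqref{psi} is reduced because $\ell-5$ is odd. Hence $\xi_1\ge(\ell-5)^{2L}$, and Lemma \ref{4.4} yields
\[
\log\cmon(C_n)\ge\frac{2\ell}{u}\log(\ell-5).
\]
Since $n=105\,\ell$ and $u$ is fixed, the assertion follows.
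\end{proof}

These results leave open the behaviour for general cyclic groups and for groups of large rank.

\medskip\noindent
{\bf Open Problem.} For which sequences of integers $n$ does $\log\cmon(C_n)$ have order $n\log n$? Is it true that $\log\cmon(G)=|G|^{1+o(1)}$ for elementary abelian $2$-groups?

\begin{thebibliography}{99}

\bibitem{Be} F.A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BGG} V. Blanco, P.A. Garc\'ia-S\'anchez and A. Geroldinger, \emph{Semigroup-theoretical characterizations of arithmetical invariants with applications to numerical monoids and Krull monoids}, Illinois J. Math. \textbf{55} (2011), 1385--1414.

\bibitem{CGST} W. Cook, A.M.H. Gerards, A. Schrijver and \'E. Tardos, \emph{Sensitivity theorems in integer linear programming}, Math. Programming \textbf{34} (1986), 251--264.

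\bibitem{DO} J.A. De Loera and S. Onn, \emph{Markov bases of three-way tables are arbitrarily complicated}, J. Symbolic Comput. \textbf{41} (2006), 173--181.

\bibitem{DS} P. Diaconis and B. Sturmfels, \emph{Algebraic algorithms for sampling from conditional distributions}, Ann. Statist. \textbf{26} (1998), 363--397.

\bibitem{Fo} A. Foroutan, \emph{Monotone chains of factorizations}, in: Focus on Commutative Rings Research, Nova Science Publishers, 2006, 107--130.

\bibitem{GGSS} A. Geroldinger, D.J. Grynkiewicz, G.J. Schaeffer and W.A. Schmid, \emph{On the arithmetic of Krull monoids with infinite cyclic class group}, J. Pure Appl. Algebra \textbf{214} (2010), 2219--2250.

\bibitem{GHK} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GK} A. Geroldinger and F. Kainrath, \emph{On the arithmetic of tame monoids with applications to Krull monoids and Mori domains}, J. Pure Appl. Algebra \textbf{214} (2010), 2199--2218.

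\bibitem{GY} A. Geroldinger and P. Yuan, \emph{The monotone catenary degree of Krull monoids}, Results Math. \textbf{63} (2013), 999--1031.

\bibitem{Gr} A. Grams, \emph{The distribution of prime ideals of a Dedekind domain}, Bull. Austral. Math. Soc. \textbf{11} (1974), 429--441.

\bibitem{Ha} Y.O. Hamidoune, \emph{An application of connectivity theory in graphs to factorizations of elements in groups}, European J. Combin. \textbf{2} (1981), 349--355.

\bibitem{Kr} U. Krause, \emph{A characterization of algebraic number fields with cyclic class group of prime power order}, Math. Z. \textbf{186} (1984), 143--148.

\bibitem{Ph} A. Philipp, \emph{A characterization of arithmetical invariants by the monoid of relations II: The monotone catenary degree and applications to semigroup rings}, Semigroup Forum \textbf{90} (2015), 222--250.

\bibitem{SC} S. Savchev and F. Chen, \emph{Long zero-free sequences in finite cyclic groups}, Discrete Math. \textbf{307} (2007), 2671--2679.

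\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, American Mathematical Society, 1996.

\bibitem{Yu} P. Yuan, \emph{On the index of minimal zero-sum sequences over finite cyclic groups}, J. Combin. Theory Ser. A \textbf{114} (2007), 1545--1551.

\end{thebibliography}

\end{document}
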